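# A short proof that Forward-Looking BALANCE is asymptotically optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ekbatani, Feng, Kash and Niazadeh proved that their algorithm FLB for online job assignment has asymptotic competitive ratio at most $\ln(RD)+3\ln\ln\max(R,D)+O(1)$, and that every online algorithm has ratio at least $\ln(RD)+\Omega(1)$. We give a short, elementary proof of this theorem for the same algorithm. The upper bound comes from one potential function: the sum of the algorithm's penalties at time points chosen from the offline schedule. The proof needs no linear program, charging map or inductive invariant. It also improves the coefficient $3$ to $2$.

## 1. The problem and the theorem

**Online job assignment** [EFKN]. Server $i$ has integer capacity $c_i\ge1$, and $c_{\min}=\min_i c_i$. Jobs $1,\dots,m$ arrive at real times $t_1\le\dots\le t_m$. Simultaneous jobs are handled one at a time, in index order.

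On arrival, job $j$ reveals its compatible servers. For each such server $i$ it reveals a reward rate $r_{ij}\in[1,R]$ and a real duration $d_{ij}\in[1,D]$. The algorithm, which knows $R$ and $D$, must at once and irrevocably reject the job or assign it to a compatible server.

Assigning $j$ to $i$ earns $v_{ij}=r_{ij}d_{ij}$ and occupies one unit of capacity during $I_{ij}=[t_j,\,t_j+d_{ij})$. Server $i$ may run at most $c_i$ jobs at any time. Note that
$$1\le d_{ij}\le v_{ij}\le RD.$$

Let OPT be the largest total reward of a feasible offline assignment. The *competitive ratio* of an algorithm is the supremum of $\mathrm{OPT}/\mathbb E[\mathrm{ALG}]$ over instances. The *asymptotic* ratio is the limit superior of this supremum as $c_{\min}\to\infty$.

**Forward-Looking BALANCE (FLB).** The algorithm has parameters $\gamma,\eta,\beta$. Put $h=1/\gamma$. For $1\le j\le m+1$ and any time $t$, past or future, let $n_{ij}(t)$ be the number of jobs $k<j$ that were assigned to $i$ and have $t\in I_{ik}$. Define the *penalty*, the *inspection times* and the *price* by
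$$p_{ij}(t)=\eta\big(\beta^{\,n_{ij}(t)/c_i}-1\big),\qquad T_{ij}=\{t_j,\ t_j+h,\ t_j+2h,\dots\}\cap I_{ij},\qquad P_{ij}=\sum_{\tau\in T_{ij}}p_{ij}(\tau).$$
FLB assigns job $j$ to a compatible server maximizing $v_{ij}-P_{ij}$ if this maximum is positive, and rejects the job otherwise. This is Algorithm 1 of [EFKN], whose "projected available capacity" is $1-n_{ij}(\tau)/c_i$.

**Theorem 1.** Let $R,D\ge1$ and $L=\lfloor\ln(RD)\rfloor+2$.

**(a)** With $\gamma=L-1$, $\eta=1/L^2$ and $\beta=1+L^2RD$, FLB never exceeds a capacity. If $c_{\min}\ge(\ln\beta)^2$, its competitive ratio is at most
$$\ln(RD)+2\ln\big(3+\ln(RD)\big)+10 .$$

**(b)** On a single server of any capacity, every online algorithm, even a randomized or fractional one, has competitive ratio at least $\ln(RD)+1$.

Put $Z=\max(R,D,e)$, where $e$ only keeps $\ln\ln Z$ nonnegative. Since $3+\ln(RD)\le5\ln Z$, the bound in (a) is at most $\ln(RD)+2\ln\ln Z+O(1)$. Together, (a) and (b) show that the best possible coefficient of $\ln(RD)$ is $1$ and that FLB attains it. So Theorem 1 contains all of the main theorem of [EFKN] (Theorem 3.1 there).

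## 2. Previous work and what is new

Admission control by exponential prices goes back to Awerbuch, Azar and Plotkin [AAP]. In slotted time, Sun et al. [S+] and Amidu, Elbassioni and Gabor [AEG] obtain ratio $O(\log RD)$ without the sharp constant. I know of two proofs that reach the leading constant $1$ in the present model.

* **Ekbatani, Feng, Kash and Niazadeh [EFKN]** prove the bound $\ln(RD)+3\ln\ln Z+O(1)$ for FLB in three stages.
  1. They derive feasibility from an inductive invariant on the whole profile of future loads.
  2. They fit a dual solution to a configuration LP. To check it, they split each dual variable into pieces through a one-to-many charging correspondence.
  3. They estimate the value of a nonlinear program in $(\gamma,\eta,\beta)$.

* **Chen, Wang, Zhou and Zhou [CWZZ]** obtain $\ln(RD)+2\ln\ln Z+O(1)$ for $c_{\min}\gg\ln^2(RD)$, the best bound I know. They use a different algorithm and need rewards to be bounded only locally in time. Their analysis also uses the configuration LP, with new dual constructions and a charging argument based on subadditivity of loss increments.

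**The new contribution is the proof of the upper bound.** Lemma 3 below, a single telescoping sum, replaces the configuration LP, the dual solution and the charging argument. It treats the offline schedule of a server as a whole, without splitting it into units of capacity.

The proof also shows that stages 1 and 3 of [EFKN] can be dropped. That paper regards the classical way of ensuring feasibility, pricing a full server above every job's value, as too conservative. In fact it suffices for a better bound than the one proved there.

The coefficient $2$ and the $O(1+\log^2 RD)$ capacity requirement appear to be new for FLB. They match what [CWZZ] achieve with their algorithm. I do not reprove their extension to locally bounded rewards.

**Borrowed ideas.** Bounding the optimum by accumulated prices, and those prices by the online reward, is the scheme of [AAP]. So is the feasibility argument. Setting aside a job's last inspection time and rounding a time down to an inspection time both occur inside the charging argument of [EFKN]. The lower bound uses the classical increasing-fares instance of Ball and Queyranne [BQ], as [EFKN] does, and I claim no novelty for it.

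## 3. The upper bound

Let $\gamma$ be a positive integer, and put
$$\rho=1+\frac1\gamma,\qquad \kappa=\max_i\,c_i\big(\beta^{1/c_i}-1\big)\ \ge\ \ln\beta .$$
Since $d_{ij}\ge1$, we have $\lfloor\gamma d_{ij}\rfloor\ge\gamma$, and hence
$$|T_{ij}|=\lceil\gamma d_{ij}\rceil\le\rho\,\lfloor\gamma d_{ij}\rfloor. \tag{1}$$

**Proposition 2.** If $\beta\ge e$ and $\eta(\beta-1)\ge RD$, then FLB never exceeds a capacity, and
$$\mathrm{OPT}\le\rho\,(1+\rho\gamma\eta)\,\kappa\cdot\mathrm{FLB}.$$

The main step compares the prices of the offline jobs with the prices of the online jobs.

**Lemma 3.** Fix a server and drop its index. Let $A$ be the set of jobs that FLB assigns to it. Let $B$ be any set of compatible jobs of which at most $c$ run at any time. Then
$$\sum_{k\in B}P_k\ \le\ \rho\kappa\sum_{j\in A}\big(P_j+\eta|T_j|\big).$$

*Proof.* The penalty $p_j(t)$ is nondecreasing in $j$. It is nonincreasing in $t$ for $t\ge t_j$, because all earlier jobs have started by time $t_j$.

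For each $k\in B$, put a *marker* at each of its first $\lfloor\gamma d_k\rfloor$ inspection times. Let $M$ be the multiset of all markers, and define the potential
$$\Phi_j=\sum_{s\in M}p_j(s),\qquad\text{so that }\Phi_1=0 .$$

*The final potential is large.* The price $P_k$ is a sum of $|T_k|$ nonnegative, nonincreasing terms. By (1), it is at most $\rho$ times the sum of the first $\lfloor\gamma d_k\rfloor$ terms, which are the terms at the markers of $k$. Since $p_k\le p_{m+1}$,
$$\sum_{k\in B}P_k\le\rho\,\Phi_{m+1}. \tag{2}$$

*Any window $[\tau,\tau+h)$ contains at most $c$ markers.* The markers of one job are spaced $h$ apart, so the markers in the window belong to different jobs of $B$. A job with a marker at $s$ runs throughout $[s,s+h)$. Hence all these jobs are running at the time of the last marker in the window, and there are at most $c$ of them.

*The potential grows slowly.* A job $j\notin A$ does not change it. A job $j\in A$ multiplies $p_j+\eta$ by $\beta^{1/c}$ on $I_j$ and changes nothing elsewhere. The windows $[\tau,\tau+h)$ with $\tau\in T_j$ cover $I_j$. Each contains at most $c$ markers, and $p_j(s)\le p_j(\tau)$ for every $s$ in it. Therefore
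$$\Phi_{j+1}-\Phi_j=\big(\beta^{1/c}-1\big)\sum_{s\in M:\ s\in I_j}\big(p_j(s)+\eta\big)\ \le\ \kappa\sum_{\tau\in T_j}\big(p_j(\tau)+\eta\big)=\kappa\big(P_j+\eta|T_j|\big).$$
Sum over $j\in A$ and apply (2). ∎

*Proof of Proposition 2.* If server $i$ is full when job $j$ arrives, then
$$P_{ij}\ge p_{ij}(t_j)=\eta(\beta-1)\ge RD\ge v_{ij},$$
so FLB does not assign $j$ to $i$. Loads rise only at arrivals, so no capacity is ever exceeded.

Let $\mathcal A$ and $\mathcal B$ be the sets of pairs $(i,j)$ chosen by FLB and by an optimal offline assignment. For each job, FLB maximizes value minus price over all options, with rejection counting as $0$. Hence
$$\sum_{\mathcal B}(v_{ij}-P_{ij})\le\sum_{\mathcal A}(v_{ij}-P_{ij})\le\rho\kappa\sum_{\mathcal A}(v_{ij}-P_{ij}).$$
The second step holds because the terms are positive and $\rho\kappa\ge\ln\beta\ge1$. Now add the inequality of Lemma 3 for every server. The prices cancel on both sides, leaving
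$$\mathrm{OPT}\le\rho\kappa\sum_{\mathcal A}\big(v_{ij}+\eta|T_{ij}|\big).$$
Finally, $|T_{ij}|\le\rho\gamma d_{ij}\le\rho\gamma v_{ij}$ by (1). ∎

*Proof of Theorem 1(a).* The parameters satisfy $\beta\ge5$ and $\eta(\beta-1)=RD$. Also
$$\rho(1+\rho\gamma\eta)=\frac{L}{L-1}\cdot\frac{L+1}{L}=1+\frac2\gamma .$$
By Proposition 2, FLB is feasible and has ratio at most $\kappa+2\kappa/\gamma$.

Suppose $c_{\min}\ge(\ln\beta)^2$. Apply $e^x\le1+x+x^2$, valid on $[0,1]$, to $x=(\ln\beta)/c_i$. This gives
$$\kappa\le\ln\beta+1\le\ln(RD)+2\ln(L+1)+1 .$$
Since $\ln(RD)\le\gamma$ and $L+1=\gamma+2\le3^\gamma$, we get $\kappa\le(2+2\ln3)\gamma$, so $2\kappa/\gamma<9$. As $L+1\le3+\ln(RD)$, the stated bound follows. ∎

## 4. The lower bound

*Proof of Theorem 1(b).* Take one server of capacity $c$ and an online algorithm with competitive ratio $\Gamma$. Fix an integer $N\ge1$ and put $q=(RD)^{1/N}$.

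For $k=0,\dots,N$, batch $k$ consists of $c$ jobs with rate $R^{k/N}$ and duration $D^{k/N}$, hence value $q^k$. The batches arrive in order during $[0,1)$, so all the job intervals share a common point. Instance $k$ consists of batches $0,\dots,k$ and has optimum $cq^k$. (If the algorithm is told the number of jobs, pad each instance with incompatible jobs.)

Let $cx_k$ be the expected amount that the algorithm accepts from batch $k$. The algorithm is online, so this amount is the same in every instance containing that batch. Feasibility on instance $N$ gives $\sum_k x_k\le1$. On instance $k$,
$$a_k:=\frac{\mathbb E[\mathrm{ALG}]}{\mathrm{OPT}}=\sum_{\ell\le k}q^{\ell-k}x_\ell\ \ge\ \frac1\Gamma .$$
We have $x_0=a_0$ and $x_k=a_k-a_{k-1}/q$ for $k\ge1$. Therefore
$$1\ \ge\ \sum_{k=0}^N x_k=a_N+\Big(1-\frac1q\Big)\sum_{k=0}^{N-1}a_k\ \ge\ \frac{1+N\big(1-(RD)^{-1/N}\big)}{\Gamma}.$$
Letting $N\to\infty$ gives $\Gamma\ge1+\ln(RD)$. ∎

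This completes the proof of Theorem 1.

## 5. Further consequences of the same proof

**Integer durations.** If all durations are integers, then (1) holds with $\gamma=\rho=1$. The proof of Proposition 2 uses only (1) and $\rho\ge1$, so it gives the ratio $(1+\eta)\kappa$. Arrival times may still be real.

Take $\eta=1/L$ and $\beta=1+LRD$. For $c_{\min}\ge(\ln\beta)^2$ we have $\kappa\le\ln(RD)+\ln(L+1)+1\le2L$. So the ratio is at most
$$\kappa+2\le\ln(RD)+\ln\big(3+\ln(RD)\big)+3 .$$
This recovers Theorem 4.1 of [EFKN], which has a separate proof there. For $R=D=1$, the choice $\beta=e$ and $\eta=1/(e-1)$ gives the known asymptotic ratio $e/(e-1)$.

**The fractional benchmark.** The upper bounds also hold against any fractional offline assignment $(x_{ik})$, that is, against the standard LP relaxation. Give each compatible pair $(i,k)$, and each of its markers, the weight $x_{ik}$. A window on server $i$ then contains markers of total weight at most $c_i$. The rest of the proof is unchanged, with the sums over $M$, $B$ and $\mathcal B$ weighted accordingly.
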